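\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rep}[1]{\mathbf{#1}}
\newcommand{\brep}[1]{\overline{\mathbf{#1}}}

\title{From three chiral generations to grand unification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how the Standard Model can sit inside a simple gauge group, assuming only that the fermions are anomaly-free and reduce to three generations plus vector-like matter. The fermion representations may be arbitrarily large. For $SU(N)$ we find all such embeddings when $N\le 20$. We also find them for every $N$, if either colour is embedded at level at most three or the defining representation splits into colour triplets, weak doublets and singlets. They are the five families that Agrawal, Nee and Reig obtained for fermions with at most two indices. In particular, $\sin^2\theta_W=3/8$ is forced for every simple group other than $SU(N)$ with $N\ge12$. The proof compares Taylor coefficients of characters at orders five, seven and nine, and needs no computer.
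\end{abstract}

\section*{Prolegomenon}

Gripaios's lectures \cite{Gripaios} end by placing a generation of quarks and leptons in the $\brep5+\rep{10}$ of $SU(5)$ \cite{GG}. This explains why the hypercharges are commensurate and gives $\sin^2\theta_W=3/8$ at the unification scale \cite{GQW}. The group and the representations, though, are put in by hand. Experiment tells us much less. Fermions in self-conjugate representations of the Standard Model (SM) can be made heavy, so all we really know is the net chirality. How much of grand unification follows from that?

To make the question precise, embed the SM Lie algebra in that of a compact, simple, simply connected group $G$. Call the embedding \emph{viable} if $G$ has a finite-dimensional representation $F$, with no cubic anomaly, that restricts to three generations plus a self-conjugate representation. We assume nothing about the normalization of hypercharge, nor even that the hypercharges in other representations of $G$ are rational.

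Fonseca \cite{Fonseca} studied the problem with a computer scan over representations of bounded dimension. Every solution he found branches through an $SU(5)$ subgroup. Recently, Agrawal, Nee and Reig \cite{ANR} discovered a viable embedding in $SU(12)$ that does not, and which the scan had missed. They proved that there are just five families of viable embeddings in $SU(N)$, \emph{if $F$ has at most two indices}. For arbitrary $F$, they found that the ratio $E/N$ of electromagnetic to colour anomalies of an axion must be $2/3$ or $8/3$, in unitary groups up to $SU(37)$ and in the other simple groups. That ratio does not determine the embedding. Here we determine the embedding itself, with no restriction on $F$.

An embedding in $SU(N)$ is specified by the branching of the defining representation $V$. We write $6Y$ as a subscript, and call $V$ \emph{elementary} if it is a sum of multiplets $(\rep3,\rep1)$, $(\brep3,\rep1)$, $(\rep1,\rep2)$ and $(\rep1,\rep1)$, in any numbers and with any real charges. (The condition is in the spirit of the colour restriction of \cite{GRS}.)

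\medskip
\noindent\textbf{Theorem.} \emph{Suppose that the embedding is viable.}
\begin{enumerate}
\item[(a)] \emph{If $G$ is not $SU(N)$, then it is $Spin(10)$ or $E_6$, and the embedding is the standard one through $SU(5)$.}
\item[(b)] \emph{If $G=SU(N)$ and $V$ is elementary, then up to conjugation and neutral singlets $V$ is $\rep5=(\rep3,\rep1)_{-2}+(\rep1,\rep2)_3$, or $2\times\rep5+\brep5$, or}
\begin{equation}\label{V0}
V_{a,\bar a,l}=a(\rep3,\rep1)_1+\bar a(\brep3,\rep1)_{-1}+l(\rep1,\rep2)_0+(a-l)(\rep1,\rep1)_{-3}+(\bar a-l)(\rep1,\rep1)_3,
\end{equation}
\emph{where $(l,a-\bar a)$ is $(1,1)$, $(1,3)$ or $(3,1)$, and $\bar a\ge l$.}
\item[(c)] \emph{If $G=SU(N)$ and either $N\le20$ or the colour level is at most three, then $V$ is elementary.}
\end{enumerate}

The embeddings in (b) are the five families of \cite{ANR}, and all are viable. The second is due to Fonseca. For $N\le20$ the complete list is therefore as follows.
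\begin{center}
\begin{tabular}{cccc}
\hline
$V$ (plus neutral singlets) & smallest $N$ & colour and weak levels & $\sin^2\theta_W$\\
\hline
$\rep5$ & 5 & $1,\ 1$ & $3/8$\\
$V_{2,1,1}$ & 12 & $3,\ 1$ & $1/2$\\
$2\times\rep5+\brep5$ & 15 & $3,\ 3$ & $3/8$\\
$V_{3,2,1}$ and $V_{4,1,1}$ & 20 & $5,\ 1$ & $3/10$\\
\hline
\end{tabular}
\end{center}

What is new is the completeness of the list for arbitrary $F$, in (b) and (c). The use of higher-order traces is standard (see \emph{e.g.} \cite{RSV}). Part (a) and our fifth-order conditions may well overlap with the representation-independent constraints of \cite{ANR}, which we have not compared in detail, and we claim no priority for them. Fifth order is not enough, however, and most of the work lies at orders seven and nine. Conventions and a few identities are collected in the Appendix.

\section{Chirality}

\subsection{One generation in one line}

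Let $X$ lie in the complexified Cartan subalgebra of the SM. It has eigenvalues $u_1,u_2,u_3$ (summing to zero) on a colour triplet, $\pm t$ on a weak doublet, and $qy$ on a state with $6Y=q$. Put $q_n=\sum_iu_i^n$. For a representation $R$, define
\begin{equation}
\Delta R=\tr_Re^X-\tr_Re^{-X}.
\end{equation}
This vanishes identically just when $R$ is self-conjugate under the SM.

The weights of the $\rep5$ are $z=(u_1-2y,\,u_2-2y,\,u_3-2y,\,3y+t,\,3y-t)$. Expanding $\prod_i(1-e^{-z_i})$ in exterior powers shows that one generation has
\begin{equation}\label{chi}
\chi\equiv\Delta(\brep5+\rep{10})=-\prod_{i=1}^52\sinh\frac{z_i}2=(2\cosh t-2\cosh3y)\prod_{i=1}^32\sinh\frac{z_i}2 .
\end{equation}
So the condition on $F$ is $\Delta F=3\chi$. The Taylor series of $\chi$ starts at fifth order, with
\begin{align}
3\chi_5&=(t^2-9y^2)(q_3+3yq_2-24y^3),\label{chi5}\\
24\chi_7&=\chi_5\,(q_2+2t^2+30y^2).
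\end{align}

Now $\Delta F$ is the restriction of an odd, Weyl-invariant function on the Cartan subalgebra of $G$. Each Taylor coefficient of $\chi$ must therefore be the restriction of an invariant polynomial of $G$. At low orders there are few of these, however big $F$ may be.

\subsection{Groups that are not unitary}

Only $SU(N)$, $Spin(4n+2)$ and $E_6$ have odd invariants \cite{Humphreys}. For $Spin(4n+2)$ they are multiples of the Pfaffian $x_1\cdots x_{2n+1}$. We need one of degree five, and $Spin(6)$ is too small to contain the SM, so $n=2$. Unique factorization then gives $x_i=c_iz_i$, after reordering. The $\pm c_iz_i$ must be the weights of an SM representation, which forces $c_i=\pm1$. So $\rep{10}=\rep5+\brep5$, which is the standard embedding.

For $E_6$, the only quintic invariant is $\tr_{\rep{27}}X^5$, so this must be a non-zero multiple of $\chi_5$. Under $SU(3)^3$ we have $\rep{27}=(\rep3,\brep3,\rep1)+(\rep1,\rep3,\brep3)+(\brep3,\rep1,\rep3)$ \cite{Slansky}. For an element with eigenvalues $(u,u',u'')$ and power sums $q_n,q_n',q_n''$, this gives
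\begin{equation}\label{e6}
\tfrac1{10}\tr_{\rep{27}}X^5=q_3(q_2'-q_2'')-q_2(q_3'-q_3'')+q_3'q_2''-q_2'q_3''.
\end{equation}

Colour and isospin commute with hypercharge. They thus lie in the semisimple part of a maximal Levi subalgebra, of type $D_5$, $A_5$, $A_4A_1$ or $A_2A_2A_1$. Inspecting the defining representations, and leaving room for isospin, we find three possibilities for colour.
\begin{enumerate}
\item It lies in $A_5$, with $\rep6=\rep3+\rep3$. Then the $\rep{27}$ contains one sextet and seven antitriplets (up to conjugation), so $\tr X^5$ contains $q_2q_3$. But $\chi_5$ does not.
\item It is diagonal in $A_2A_2$, with the electroweak algebra in the third $A_2$. Then $u'=\pm u$, and (\ref{e6}) either vanishes or contains $q_2q_3$.
\item It is a root subalgebra. These are all conjugate, so we may take it to be the first $SU(3)$, with $u'$ and $u''$ linear in $t$ and $y$.
\end{enumerate}
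In the last case, comparing (\ref{e6}) with (\ref{chi5}) gives $q_2'-q_2''\propto t^2-9y^2$ and
\[
q_3'+3yq_2'-24y^3=q_3''+3yq_2''-24y^3=0 .
\]
These say that $\prod_i(u_i'-2y)=\prod_i(u''_i-2y)=0$. Hence $u'=(2y,-y\pm\lambda')$ and $u''=(2y,-y\pm\lambda'')$, where each $\lambda$ is either $\pm t$ or a multiple of $y$. Since $\lambda'^2-\lambda''^2$ is a non-zero multiple of $t^2-9y^2$, one is $\pm t$ and the other is $\pm3y$. This is the standard embedding, and (a) is proved.

\section{The unitary groups}

From now on $G=SU(N)$, with $N\ge5$. The invariants are polynomials in $p_n=\tr_VX^n$, with $p_1=0$.

\subsection{Intermezzo: integrality}

We need to use the fact that multiplicities are whole numbers. The following standard observation \cite{Atiyah} does the job. \emph{The leading Taylor term of a virtual character of $SU(N)$ is a polynomial, with integer coefficients, in the elementary symmetric functions $e_2,\dots,e_N$ of the eigenvalues $x_i$.}

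To see this, write the character as an integer polynomial in the elementary symmetric functions $g_j$ of the quantities $e^{x_i}-1$. Unit determinant means $g_1+\dots+g_N=0$, so we may eliminate $g_1$. Now $g_j=e_j+\text{higher orders}$, and $e_2,\dots,e_N$ are algebraically independent. Giving $g_j$ weight $j$, the lowest-weight part of the polynomial is thus the leading Taylor term.

\subsection{Fifth order}

Apply this to $F-\overline F$. Its cubic term is the anomaly, which vanishes. Since $e_5=\frac15p_5-\frac16p_2p_3$ and $e_2e_3=-\frac16p_2p_3$, we get
\begin{equation}\label{five}
3\chi_5=\frac{m_1}6\,p_2p_3-\frac{m_2}5\,p_5,\qquad m_1,m_2\in\mathbb Z .
\end{equation}
Define numbers $k,l,A,B,\mu$ by the expansions at $y=0$,
\[
p_2=kq_2+2lt^2,\qquad p_3=Aq_3,\qquad p_5=\tfrac56Bq_2q_3+20\mu t^2q_3 .
\]
All five are integers, and $k$ and $l$ are the colour and weak levels. Only multiplets carrying both colour and isospin contribute to $\mu$. The coefficients of $t^2q_3$ and $q_2q_3$ in (\ref{five}) give
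\begin{equation}\label{master}
m_1lA-12m_2\mu=3,\qquad m_2B=m_1kA .
\end{equation}
So $l$ and $A$ are odd. Conjugating both $V$ and $F$ if necessary, we take $A>0$.

If $\mu=0$, then $m_1lA=3$, so $(l,A)$ is $(1,1)$, $(1,3)$ or $(3,1)$. If also $B=A$, then $m_2=m_1k$, and (\ref{five}) becomes
\begin{equation}\label{five2}
6lA\chi_5=p_2p_3-\tfrac65kp_5 .
\end{equation}

\subsection{Seventh order}

Suppose that $\mu=0$, $B=A$ and $k$ is odd. All three hold if $V$ is elementary. We compare $F$ with the two-index spectrum of \cite{Fonseca,ANR},
\[
F_0=m_1\Big[\tfrac{k+1}2\Lambda^2V-\tfrac{k-1}2S^2V+(4k-N)V\Big],
\]
where a negative multiplicity stands for the conjugate representation. With $D=\Delta V$ and $E=\tr_V(e^X+e^{-X}-2)$, we have $\Delta F_0=\frac12m_1\Phi$, where
\begin{align}
\Phi&=D(X)E(X)+k\big[8D(X)-D(2X)\big]\label{Phi}\\
&=\tfrac13\big(p_2p_3-\tfrac65kp_5\big)+\tfrac1{36}\big(p_3p_4+\tfrac35p_2p_5-\tfrac{12}7kp_7\big)+\dots\nonumber
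\end{align}
So $\Delta F$ and $\Delta F_0$ agree through fifth order, as functions on the Cartan subalgebra of $SU(N)$. At seventh order their difference is then an integer combination of $e_7$, $e_5e_2$, $e_4e_3$ and $e_3e_2^2$. In each of these, the coefficient of $p_3p_4$ is $0$ or $-\frac1{12}$. Since $m_1$ is 1 or 3, it follows that
\begin{equation}\label{seven}
72lA\chi_7=x\,p_3p_4+a_1p_7+a_2p_2p_5+a_3p_2^2p_3,\qquad x\text{ an odd integer},
\end{equation}
for some constants $a_i$.

\section{Triplets, doublets and singlets}\label{sec:elem}

Let $V$ be elementary. It has $k$ triplets and antitriplets, with weights $\epsilon_j(u_i+\alpha_jy)$, where $\epsilon_j=\pm1$ and $\sum\epsilon_j=A$. It has $l$ doublets, with weights $\beta_jy\pm t$, and any number of singlets, with weights $\gamma_jy$. Put
\[
\sigma_n=\sum\epsilon_j\alpha_j^n,\qquad\rho_n=\sum\alpha_j^n,\qquad b_n=\sum\beta_j^n,\qquad Y_n=\tr_V(6Y)^n .
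\]
The binomial theorem gives
\begin{align*}
p_2&=kq_2+2lt^2+Y_2y^2,\\
p_3&=Aq_3+3\sigma_1yq_2+6b_1yt^2+Y_3y^3,\\
p_4&=\tfrac12k'q_2^2+2lt^4+4\rho_1yq_3+6\rho_2y^2q_2+12b_2y^2t^2+Y_4y^4,\\
p_5&=\tfrac56Aq_2q_3+\tfrac52\sigma_1yq_2^2+10b_1yt^4+10\sigma_2y^2q_3+10\sigma_3y^3q_2+20b_3y^3t^2+Y_5y^5 .
\end{align*}
Here $k'=k$. We keep the symbols distinct for use in \S\ref{sec:sext}. Comparing coefficients in (\ref{five2}), we find
\begin{align}
yt^4:&\quad(k-l)b_1=0,\label{f1}\\
yt^2q_2:&\quad l\sigma_1+kb_1=lA,\label{f2}\\
y^2q_3:&\quad AY_2=12k\sigma_2-18lA,\label{f3}\\
y^3q_2:&\quad kY_3=12k\sigma_3-3\sigma_1Y_2-54lA,\label{f4}\\
y^3t^2:&\quad12kb_3=lY_3+3b_1Y_2+24lA.\label{f5}
\end{align}
The first of these splits the problem in two.

\subsection{Equal levels}

If $k=l$, then $A=1$ and $k$ is 1 or 3. Suppose for the moment that all $\alpha_j$ have a common value $\alpha$. Then (\ref{f2})--(\ref{f5}) give
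\begin{equation}\label{equal}
b_1=1-\alpha,\qquad Y_2=k(12\alpha^2-18),\qquad b_3=-(\alpha-1)^2(5\alpha+7),
\end{equation}
and $\alpha\ne1$ because $Y_2>0$.

For $k=1$ the supposition is automatic, and $b_3=b_1^3$ gives $\alpha=-2$ and $\beta=3$. The triplet and doublet then account for all of $Y_2=30$. So the singlets are neutral, and we have the $\rep5$.

For $k=3$ we go to seventh order. The terms of $p_7$ that we need are
\[
p_7\supset\tfrac7{12}q_2^2q_3+\tfrac73\sigma_1yq_3^2+\tfrac{35}2\sigma_2y^2q_2q_3+70b_3y^3t^4 .
\]
At $y=0$, (\ref{seven}) fixes $a_1=-\frac{36}7x$, $a_2=\frac15(6x-3)$ and $a_3=\frac16(1-x)$. Using (\ref{five2}), it then reads
\[
x\big(p_3p_4-\tfrac{36}7p_7+\tfrac65p_2p_5-\tfrac16p_2^2p_3\big)=3(90-Y_2)\,y^2\chi_5 .
\]
The right side contains none of $yq_3^2$, $y^2q_2q_3$ and $y^3t^4$. Since $x\neq0$, these three monomials give
\[
\rho_1=3\sigma_1,\qquad9\sigma_2=\rho_2+6\sigma_1^2,\qquad b_1b_2=3b_3 .
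\]
With $\epsilon=(+,+,-)$, the first equation says that the $\alpha_j$ are $(\alpha+\xi,\alpha-\xi,\alpha)$. The second then says that $\xi=0$. So (\ref{equal}) applies, and the third gives $b_2=3(\alpha-1)(5\alpha+7)$. The singlet charges must now satisfy
\[
\sum\gamma_j^2=Y_2-9\alpha^2-2b_2=-3(\alpha+2)^2 .
\]
Hence $\alpha=-2$ and the singlets are neutral. Finally, $(b_1,b_2,b_3)=(3,27,27)$ gives $\beta=(3,3,-3)$, and we have $2\times\rep5+\brep5$.

\subsection{Unequal levels}\label{sec:unequal}

If $k\ne l$, then $b_1=0$ and $\sigma_1=A$. Write $\alpha_j=1+\xi_j$, so that $\sum\epsilon_j\xi_j=0$, and define $\kappa$ by $\sum\epsilon_j\xi_j^2=A\kappa$. Then (\ref{f3}) says that
\begin{equation}\label{Y2}
Y_2=12k(1+\kappa)-18l .
\end{equation}
Our aim is to show that all $\xi_j$ and $\beta_j$ vanish. Since the unknown singlets enter $p_n$ only through $y^n$, we can be rid of them by working modulo $y^3$, which we denote by $\equiv$.

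Good variables are the weights $v=(u_1+y,u_2+y,u_3+y,-3y)$ of an $SU(4)$ quartet. Let $s_n=\sum_av_a^n$ and $w=v_1v_2v_3v_4$, so that
\[
s_2=q_2+12y^2,\qquad s_3=3z_1z_2z_3\equiv q_3+3yq_2,\qquad w\equiv-yq_3+\tfrac32y^2q_2 .
\]
We also put
\begin{gather*}
P=s_2+12\kappa y^2,\qquad Q=t^2-9y^2,\qquad J=P^2-4w+6\kappa y^2P,\\
c=36+12b_2/l\ \ge36,\qquad M=\rho_1+\rho_2-2k'(1+\kappa).
\end{gather*}
For $n\ge3$, the $j$th triplet contributes $\epsilon_j^n\big[s_n+n\xi_jys_{n-1}+\binom n2\xi_j^2y^2s_{n-2}\big]$ to $p_n$, modulo $y^3$. The doublets contribute only for even $n$. Newton's identities (\ref{newton}) then give
\begin{gather}
p_2=kP+2lQ,\qquad p_3\equiv As_3,\qquad p_5\equiv\tfrac56Pp_3,\qquad p_7\equiv\tfrac7{12}Jp_3,\label{odd}\\
p_4\equiv\tfrac12k'P^2+2lQ^2-4\rho_1w+6My^2P+lc\,y^2Q .\label{p4}
\end{gather}
The last product in (\ref{chi}) equals $2\sum_a\sinh v_a$, and expanding it gives
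\begin{align}
72\chi_7&=s_3Q\big[P+2Q+(36-12\kappa)y^2\big],\label{c7}\\
4320\chi_9&\equiv s_3Q\big[J+5PQ+4Q^2+(90-30\kappa)y^2P+(108-60\kappa)y^2Q\big].\label{c9}
\end{align}
Since $s_3$ is not a zero divisor modulo $y^3$, we may cancel it from (\ref{seven}). This leaves
\[
lQ\big[P+2Q+(36-12\kappa)y^2\big]\equiv xp_4+\tfrac7{12}a_1J+p_2\times(\text{linear in }P,Q).
\]
The six quantities $P^2,PQ,Q^2,w,y^2P,y^2Q$ are linearly independent. The coefficient of $w$ gives $\frac7{12}a_1=-x\rho_1$. Next take the coefficients of $y^2Q$ and $y^2P$, and evaluate the remaining quadratic form at $(P,Q)=(2l,-k)$, where $p_2$ vanishes. The result is
\begin{equation}\label{three}
36-12\kappa=xc,\qquad M=\rho_1\kappa,\qquad k(k-l)=x\,(k^2+lk'-2l\rho_1).
\end{equation}

If $\kappa=0$, the first equation forces $x=1$ and $c=36$, because $x$ is an integer. So $b_2=0$. With $k'=k$, the other two give $\rho_1=\rho_2=k$, so $\sum\xi_j^2=\rho_2-2\rho_1+k=0$, as we wanted. It remains to exclude $\kappa\ne0$.

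\subsection{Ninth order}\label{sec:nine}

Put $r=k/l\ne1$ and $\eta=(\rho_1-k)/l$, together with
\[
\hat p=p_2/l=rP+2Q,\qquad h=2Q^2-(\tfrac12r+\eta)P^2 .
\]
By (\ref{three}), the value of $h$ at the zero $(P,Q)=(1,-r/2)$ of $\hat p$ is
\begin{equation}\label{h0}
h_0=\tfrac12r(r-1)-\eta=\frac{r(r-1)}{2x}.
\end{equation}
The same expansion as before gives
\[
p_6\equiv\tfrac14kP^3+2lQ^3-(5\rho_1-2k)wP+(\tfrac{15}2M+6k\kappa)y^2P^2+l(\tfrac52c-36)y^2Q^2+\tfrac13ks_3^2 .
\]
Trading $w$ for $J$ and using $M=\rho_1\kappa$, the power sums that we need are
\begin{align*}
p_4/l&\equiv(r+\eta)J+h+c\,y^2Q,\\
p_6/l&\equiv\tfrac{3r+5\eta}4PJ-\tfrac{2r+5\eta}4P^3+2Q^3+9r\kappa y^2P^2+(\tfrac52c-36)y^2Q^2+\tfrac13rs_3^2,\\
p_9/p_3&\equiv\tfrac34PJ-\tfrac38P^3+3\kappa y^2P^2+\tfrac19s_3^2 .
\end{align*}

At ninth order the invariants are spanned by eight products,
\[
p_9,\quad p_6p_3,\quad p_5p_4,\quad p_7p_2,\quad p_4p_3p_2,\quad p_3^3,\quad p_5p_2^2,\quad p_3p_2^3 .
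\]
Dividing by $p_3$ and recombining, we see that $Q$ times the bracket in (\ref{c9}) must equal
\begin{equation}\label{nine}
f_1\frac{p_9}{p_3}+f_2\frac{p_6}l+f_3P\frac{p_4}l+f_4\hat pJ+f_5\hat p\,(h+cy^2Q)+f_6s_3^2+\hat p^2(f_7P+f_8Q)
\end{equation}
for some constants $f_i$. A basis for these expressions is given by $PJ$, $QJ$, $s_3^2$, the cubic monomials in $P,Q$, and $y^2$ times the quadratic ones. The coefficients of $QJ$, $y^2P^2$, $y^2PQ$ and $PJ$ give
\begin{gather}
f_4=\tfrac12,\qquad\kappa(f_1+3rf_2)=0,\qquad f_3+rf_5=\tfrac52x,\label{n1}\\
\tfrac34f_1+\tfrac14(3r+5\eta)f_2+(r+\eta)f_3+\tfrac12r=0 ,\label{n2}
\end{gather}
where we used $90-30\kappa=\frac52xc$. Omitting the $f_7$ and $f_8$ terms, the cubic forms in $P,Q$ on the two sides must agree up to a multiple of $\hat p^2$. So their values and $Q$-derivatives agree at $(1,-r/2)$:
\begin{align}
\tfrac54r^2-\tfrac12r^3&=-\tfrac38f_1-\tfrac14(r^3+2r+5\eta)f_2+h_0f_3,\label{n3}\\
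3r^2-5r&=\tfrac32r^2f_2-2rf_3+2h_0f_5 .\label{n4}
\end{align}

Now suppose that $\kappa\ne0$, so that $f_1=-3rf_2$. Eliminate $f_5$ using (\ref{n1}) and (\ref{h0}), and put $f_2=2+\theta$ and $f_3=\frac52+\theta'$. Equations (\ref{n2})--(\ref{n4}) become
\begin{align*}
(5\eta-6r)\,\theta+4(r+\eta)\,\theta'+20\eta&=0,\\
(r^3-\tfrac52r+5\eta)\,\theta-(2r^2-2r-4\eta)\,\theta'+20\eta&=0,\\
6r^3\,\theta-4(3r^2-r-2\eta)\,\theta'+20\eta&=0 .
\end{align*}
Subtracting the first from the other two leaves the homogeneous system
\[
(2r^2+7)\,\theta=4(r+1)\,\theta',\qquad(6r^3+6r-5\eta)\,\theta=4(3r^2-\eta)\,\theta' .
\]
Up to a numerical factor, its determinant is
\[
(\eta+3r)(r-2)(2r-1).
\]
The last two factors are non-zero, since $k$ and $l$ are odd. If $\eta=-3r$, then (\ref{h0}) gives $x=(r-1)/(r+5)$, which has modulus below one and so is not an odd integer. Hence $\theta=\theta'=0$, and then $\eta=0$.

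Equation (\ref{h0}) now gives $x=1$. By (\ref{three}), we have both $12\kappa=36-c\le0$ and $3k\kappa=\sum\xi_j^2\ge0$. This contradicts $\kappa\ne0$.

\subsection{Back to the singlets}

We now know that every $\alpha_j=1$ and every $\beta_j=0$. Let $V^0$ be the representation (\ref{V0}) with $a+\bar a=k$ and $a-\bar a=A$, for the moment allowing negative multiplicities. Then $V$ and $V^0$ differ only in their singlets. By (\ref{Y2}), their power sums agree modulo $y^3$.

Put $D_4=2\sum\sinh v_a$ and $E_4=2\sum\cosh v_a$, which satisfy $D_4(2X)=D_4E_4$. For $V^0$ we have
\[
D^0=AD_4,\qquad E^0=k(E_4-8)+2l(2\cosh t-2\cosh3y),
\]
so (\ref{Phi}) gives $\Phi(V^0)=2lA\chi$ exactly. Thus $F_0$ yields three generations on $V^0$, as found in \cite{ANR}.

We claim that $\Delta F$ and $\Delta F_0$ are the same polynomial in the $p_n$, through ninth order. Evaluated on $V$, both equal $3\chi$ modulo $y^3$. It is therefore enough to show that the products of power sums are linearly independent modulo $y^3$ at orders seven and nine.

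At order seven this is clear from (\ref{odd}) and (\ref{p4}): only $p_4$ contains $y^2Q$, and of the rest only $p_7$ contains $w$. At order nine, set (\ref{nine}) to zero, with $\kappa=\eta=0$ and $c=36$. The coefficients of $QJ$, $y^2PQ$ and $y^2Q^2$ give $f_4=0$, $f_3=-rf_5$ and $f_5=-\frac34f_2$. The right side of (\ref{n4}) must vanish, which gives $r(r-1)f_2=0$. So $f_2=f_3=f_5=0$. The coefficient of $PJ$ then gives $f_1=0$, and $f_6=f_7=f_8=0$ follow.

Hence $\Phi(V)=\Phi(V^0)$ through ninth order. Write $D=D^0+\delta_-(y)$ and $E=E^0+\delta_+(y)$. Then
\[
\Phi(V)-\Phi(V^0)=\delta_-E^0+\delta_+D^0+(\text{a function of }y).
\]
The dependence on $t$ shows that $\delta_-$ vanishes through order seven. The dependence on $u$ then shows that $\delta_+$ vanishes through order six. So the singlet charges of $V$ and $V^0$ have the same first six moments, and in particular
\[
\sum_j\gamma_j^2(\gamma_j^2-9)^2=0 .
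\]
Every $\gamma_j$ is thus $0$ or $\pm3$. The first two moments fix the numbers of charged singlets to be those in (\ref{V0}), which must therefore be non-negative. This proves (b).

\section{Beyond triplets and doublets}

For (c), we must show that no other multiplet can appear in $V$. The traces that we need are tabulated in the Appendix. Let $n_3$ and $n_6$ be the numbers of colour triplets and sextets in $V$, including conjugates and counting isospin multiplicity.

\subsection{Colour and isospin together}

We first exclude $\mu\ne0$. One case can be excluded for every $N$. Suppose that at $y=0$
\begin{equation}\label{tors}
\Delta V=\Delta\rep3\cdot\varphi(t),\qquad\text{with $\varphi$ the isospin character }\rep2+\rep1,\ \ \rep3\ \text{ or }\ \rep2-\rep1 .
\end{equation}
Let $\omega=e^{2\pi i/3}$, and choose $X$ with $y=0$ and $e^u=(-1,\omega,-\omega^2)$. Take $e^t=\omega$ in the first two cases and $e^t=e^{i\pi/3}$ in the third. Then $\Delta\rep3(jX)=\prod_i(e^{ju_i}-1)$ vanishes if $j$ is divisible by 2 or 3, and $\varphi(jt)$ vanishes for all other integers $j$. So $\tr_Ve^{jX}=\tr_Ve^{-jX}$ for every $j$, which means that $e^X$ is conjugate to its inverse in $SU(N)$. Then $\Delta F(X)=0$ for every $F$. But $\chi(X)\ne0$ by (\ref{chi}), so the embedding is not viable.

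If $k\le3$, the only coloured states are triplets, and $n_3=k$ is odd because $A$ is. Then $\mu\ne0$ implies (\ref{tors}).

Now let $N\le20$ and $\mu\ne0$. A multiplet with both colour and isospin uses at least six dimensions, so the only non-trivial colour representations are $\rep3,\rep6,\rep8,\rep{10}$ and their conjugates. For these, $B=A+24\delta$, where $\delta$ is the net number of sextets plus nine times the net number of decuplets. From (\ref{master}),
\[
3B=m_1A\,(lB-12k\mu).
\]
If $3\nmid A$, this shows that $A$ divides $B$. If $3\mid A$, then 3 divides $B$ and hence the bracket, and again $A$ divides $B$. Since $A$ is odd, it divides $3\delta$. We take the colour representations in turn.

\emph{Decuplets.} Two would fill $V$ and make $A$ even. With one, the other ten dimensions must contain $(\rep3,\rep2)$, $(\rep3,\rep3)$ or a conjugate, leaving no room for a sextet. As $A$ is odd, $n_3=2$, and so $A$ is 25 or 29. Neither divides $3\delta=27$.

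\emph{Sextets.} If $\delta\ne0$, then $A\le3|\delta|$ requires $n_3\ge4|\delta|$. The only option that fits is one sextet and four antitriplets. Then $A=3$, $B=27$, $k=9$ and $\mu<0$, while (\ref{master}) requires $m_1(l-4\mu)=1$, which is impossible. If $\delta=0$ and $n_6>0$, the sextets are an isosinglet pair $\rep6+\brep6$. Then $n_3=1$, and so $\mu=0$.

\emph{Triplets and octets only.} Here $B=A$, so $m_1(lA-12k\mu)=3$, and $n_3$ is 3 or 5. If $n_3=3$, we have (\ref{tors}). If $n_3=5$, there is no room for an octet. Then $k=5$, $A$ is 1 or 3, $\mu>0$ and $lA\ge60\mu-3$. The five triplets form isospin multiplets of dimensions
\[
(2,1,1,1),\quad(2,2,1),\quad(3,1,1),\quad(3,2),\quad(4,1)\quad\text{or}\quad(5).
\]
The first gives (\ref{tors}). The others have $\mu\ge2$ and contribute at most $5\mu$ to $l$. The remaining five dimensions contribute at most 20. So $lA\le15\mu+60<60\mu-3$, a contradiction.

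\subsection{Sextets and octets}\label{sec:sext}

We are left with $\mu=0$, so that $l$ and $A$ are 1 or 3. A multiplet with both colour and isospin contributes at least 3 to $l$. It contributes exactly 3 only if it is $(\rep3,\rep2)$ or its conjugate, and in that case $\mu=\pm1$. So there is no such multiplet, and isospin acts on $l$ colourless doublets. If $k\le3$, this already makes $V$ elementary.

If $N\le20$, the coloured part of $V$ has dimension at most 18 and $A$ equal to 1 or 3. A $\rep{10}$, $\rep{15}$ or $\rep{15}'$ has too large an anomaly to be cancelled in the space available. By the table in the Appendix, only four non-elementary options remain for the coloured part.
\begin{enumerate}
\item[(i)] $\rep8+\rep3$, with $k=7$ and $k'=19$.
\item[(ii)] $\rep6+\brep6+\rep3$, with $k=11$ and $k'=35$.
\item[(iii)] $\rep8$ and three triplets or antitriplets, with $k=9$, $k'=21$ and $l=1$.
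\item[(iv)] $\rep6+4\times\brep3$, with $l=1$ and no singlets.
\end{enumerate}

In the first three, $B=A$ and $k\neq l$ is odd. The coefficient of $yq_2^2$ in (\ref{five2}) gives $\sum(k'_R-k_R)q=0$, summed over coloured multiplets $R$ of charge $q$. So the octet is neutral and the two sextets have opposite charges $\pm\zeta$. The extra multiplets are thus self-conjugate and do not affect the odd power sums. The derivation of (\ref{Y2}) and (\ref{three}) goes through unchanged, if $\sigma_n$ is summed over the triplets and we set
\[
k'=\sum k'_R,\qquad\rho_1=\sum A_Rq,\qquad\rho_2=\sum k_Rq^2 .
\]

In (i) and (ii), the single triplet has $\alpha=1$, so $\kappa=0$. Then (\ref{three}) gives $x=1$, $\rho_1=\frac12(k+k')$ and $\rho_2=2k'-\rho_1$. In (i) this needs $\rho_1=13$, whereas $\rho_1=1$. In (ii) it needs both $1+14\zeta=23$ and $1+10\zeta^2=47$, which are incompatible.

In (iii), $b_1=0$ makes the doublet neutral, and (\ref{Y2}) and (\ref{three}) give
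\[
\kappa=3-3x,\quad\rho_1=51-\frac{36}x,\quad\rho_2=\rho_1(\kappa-1)+42(1+\kappa),\quad Y_2=108(1+\kappa)-18 .
\]
Positivity of $Y_2$ requires $x\le1$. If $x=1$, then $\rho_1=15$ and $\rho_2=27$, violating the Cauchy--Schwarz inequality $\rho_1^2\le3\rho_2$. If $x\le-1$, then $3\rho_2>126(1+\kappa)>Y_2$, although the triplets alone contribute $3\rho_2$ to $Y_2$.

In (iv), $m_1=m_2=1$. Let the sextet have charge $\zeta$, the antitriplets charges $-\alpha_j$, and the doublet charge $\beta$. The coefficient of $yq_2^2$ in (\ref{five}) gives $\sum\alpha_j=\frac72\zeta$, and tracelessness then gives $\beta=\frac94\zeta$. The coefficient of $yt^2q_2$ gives $3=5\zeta-\sum\alpha_j+9\beta$, so $\zeta=\frac4{29}$. But the coefficient of $y^2q_3$ gives
\[
14\zeta^2=9+\tfrac12Y_2+2\sum\alpha_j^2\ge9 .
\]
This last contradiction proves (c).

\section*{Afterword}

The prediction $\sin^2\theta_W=3/8$ thus follows from chirality and anomaly cancellation alone, for every simple group apart from $SU(N)$ with $N\ge12$. The $SU(12)$ embedding of \cite{ANR} is the smallest exception, whatever representations one is prepared to use, and nothing else with a different mixing angle appears before $SU(20)$. For $SU(5)$ the spectrum is fixed too: the SM has full rank, so $\Delta F=3\chi$ forces $F=3(\brep5+\rep{10})$ up to self-conjugate terms. For elementary $V$, the conclusion of \cite{ANR} that the axion ratio is $2/3$ or $8/3$ now holds for unitary groups of any size.

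The classification is not complete. We have said nothing about a non-elementary $V$ with $N\ge21$ and colour level above three, and we do not claim that the list survives there. In that range, the constraint of \cite{ANR} up to $SU(37)$ is not implied by our theorem. Nor have we classified the spectra for a given embedding in the larger groups, which need not be unique \cite{Fonseca}, or asked which Higgs sectors could make the vector-like fermions heavy.

\appendix
\section{Notation and conventions}

All fermions are left-handed. One generation is
\[
(\rep3,\rep2)_1+(\brep3,\rep1)_{-4}+(\brep3,\rep1)_2+(\rep1,\rep2)_{-3}+(\rep1,\rep1)_6 .
\]
The mixing angle at unification is $\sin^2\theta_W=18l/(18l+Y_2)$. For (\ref{V0}) this equals $3l/2k$, with $k=a+\bar a$.

For the three colour eigenvalues,
\[
q_4=\tfrac12q_2^2,\qquad q_5=\tfrac56q_2q_3,\qquad q_6=\tfrac14q_2^3+\tfrac13q_3^2,\qquad q_7=\tfrac7{12}q_2^2q_3 .
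\]
For the four variables $v_a$, whose sum is zero and whose product is $w$,
\begin{equation}\label{newton}
\begin{gathered}
s_4=\tfrac12s_2^2-4w,\qquad s_5=\tfrac56s_2s_3,\qquad s_6=\tfrac14s_2^3+\tfrac13s_3^2-3ws_2,\\
s_7=\tfrac7{12}(s_2^2-4w)s_3,\qquad s_9=(\tfrac38s_2^3-3ws_2+\tfrac19s_3^2)s_3 .
\end{gathered}
\end{equation}

In a colour representation $R$, the traces of the second to fifth powers of the colour part of $X$ are $k_Rq_2$, $A_Rq_3$, $k'_Rq_4$ and $B_Rq_5$. They follow from the weights. The sextet has weights $2u_i$ and $-u_i$. The non-zero weights of the octet are the roots, and those of the decuplet are the roots and $3u_i$. This gives
\begin{center}
\begin{tabular}{c|cccc}
$R$ & $k_R$ & $A_R$ & $k'_R$ & $B_R$\\
\hline
$\rep3$ & 1 & 1 & 1 & 1\\
$\rep6$ & 5 & 7 & 17 & 31\\
$\rep8$ & 6 & 0 & 18 & 0\\
$\rep{10}$ & 15 & 27 & 99 & 243
\end{tabular}
\end{center}
Conjugation reverses the signs of $A_R$ and $B_R$. The only other non-trivial irreducible representations of dimension at most 20 are $\rep{15}$ and $\rep{15}'$, with $A_R=14$ and $77$, and their conjugates. Every irreducible representation other than $\rep1$, $\rep3$ and $\brep3$ has $k_R\ge5$.

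An isospin multiplet of dimension $d$ has index $l_d=d(d^2-1)/6$. A multiplet $(R,\rep d)$ contributes $dk_R$, $dA_R$ and $dB_R$ to $k$, $A$ and $B$. It contributes $l_d\dim R$ to $l$, and $l_dA_R$ to $\mu$.

\begin{thebibliography}{10}
\bibitem{Gripaios} B.~Gripaios, \emph{Lectures: From quantum mechanics to the Standard Model}, arXiv:2005.06355.
\bibitem{GG} H.~Georgi and S.~L.~Glashow, \emph{Unity of all elementary particle forces}, Phys. Rev. Lett. \textbf{32} (1974) 438.
\bibitem{GQW} H.~Georgi, H.~R.~Quinn and S.~Weinberg, \emph{Hierarchy of interactions in unified gauge theories}, Phys. Rev. Lett. \textbf{33} (1974) 451.
\bibitem{Fonseca} R.~M.~Fonseca, \emph{On the chirality of the SM and the fermion content of GUTs}, Nucl. Phys. B \textbf{897} (2015) 757, arXiv:1504.03695.
\bibitem{ANR} P.~Agrawal, M.~Nee and M.~Reig, \emph{A New GUT}, arXiv:2611.24671.
\bibitem{GRS} M.~Gell-Mann, P.~Ramond and R.~Slansky, \emph{Color embeddings, charge assignments, and proton stability in unified gauge theories}, Rev. Mod. Phys. \textbf{50} (1978) 721.
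\bibitem{RSV} T.~van Ritbergen, A.~N.~Schellekens and J.~A.~M.~Vermaseren, \emph{Group theory factors for Feynman diagrams}, Int. J. Mod. Phys. A \textbf{14} (1999) 41, hep-ph/9802376.
\bibitem{Humphreys} J.~E.~Humphreys, \emph{Reflection Groups and Coxeter Groups}. Cambridge University Press, 1990.
\bibitem{Slansky} R.~Slansky, \emph{Group theory for unified model building}, Phys. Rept. \textbf{79} (1981) 1.
\bibitem{Atiyah} M.~F.~Atiyah, \emph{K-Theory}. Benjamin, 1967.
\end{thebibliography}

\end{document}
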